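\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dD}{d^{D}}
\newcommand{\Norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Noncommutative distances on graphs are asymptotically geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

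\begin{document}

\begin{abstract}
Let $\dD$ be the noncommutative (Connes) distance of a Dirac operator $D$ on a connected graph with $n$ vertices. We prove that, on every graph, $\dD$ is a geodesic distance at large scales. If adjacent vertices are at distance at most $h$, then any two vertices at distance $d\ge h\log n$ are joined by a path along which $\dD$ is additive up to an error $O(d^{1/3}(h\log n)^{2/3})$. The Connes distance between mixed states equals the Kantorovich distance up to an error of the same form. Both bounds are sharp up to an absolute constant.

We deduce that the compact continuum limits of noncommutative distances on graphs are exactly the compact geodesic spaces, and we identify the limits of lattice Dirac operators. The cube root already occurs on the square lattice, where the distance from $(0,0)$ to $(k,k)$ is $k/2+0.4043\ldots\,k^{1/3}+O(1)$. We also prove that $\dD$ is local, answering a question of Swartz.
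\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices. Attach to each vertex a nonzero finite-dimensional Hilbert space $H_v$, and let a function $a$ on $V$ act on $\bigoplus_v H_v$ as the scalar $a_v=a(v)$ on $H_v$. A \textit{Dirac operator} on $G$ is a self-adjoint block matrix $D=(D_{uv})$ whose off-diagonal block $D_{uv}$ is nonzero exactly when $\{u,v\}\in E$. Scalar nonnegative entries give the setting of \cite{CLPS25,Swa26}, and blocks allow for spinors and gauge fields. Put $L(a)=\Norm{[a,D]}$, and call a real function $a$ \textit{admissible} if $L(a)\le1$. The \textit{noncommutative distance} \cite{Con94} is
\begin{equation}\label{eq:def}
 \dD(x,y)=\sup\{a_x-a_y : a\text{ admissible}\}.
\end{equation}
The \textit{weights} $w_{uv}=\Norm{D_{uv}}^{-1}$ define a shortest-path distance $\ell^D$, and we write $\Delta$ for the maximum degree of $G$.

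On a Riemannian spin manifold, Connes' formula returns the geodesic distance. A basic question is how much of this survives on a graph, and the known answers are mostly negative. Bimonte, Lizzi, and Sparano \cite{BLS94} (see also \cite{Atz96}) found that $\dD$ is not additive along an axis of the cubic lattice. Formulas in radicals already fail to exist for four vertices \cite{IKM01}, and even paths are intricate \cite{CLPS25}. Swartz \cite{Swa26} recently showed that deleting an edge can decrease $\dD$, and that a remote vertex can change $\dD$ by an arbitrarily large factor. Several authors have responded to the lattice anomalies by designing other operators \cite{DM98,DS01}. For general $D$, the best comparison with a geodesic distance that we know of is Besnard's \cite[Theorems 1 and 5]{Bes21},
\[ \ell^D/\Delta\le \dD\le \ell^D. \]
The gap here does not close at large distances, since $\ell^D/\dD\to2$ on $\Z$. Approximate additivity is known across chains of bridges \cite[Section 3.2]{Bes21}.

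We show that $\dD$ nevertheless has geodesics of its own at large scales. Define the \textit{mesh} $h$ and the scale $\tau$ by
\[ h=\max_{\{u,v\}\in E}\dD(u,v)\le\max_{\{u,v\}\in E}w_{uv},\qquad \tau=h\log n. \]
The \textit{defect} of a path $x=v_0,v_1,\dots,v_m=y$ in $G$ is
\[ \max_{i\le j}\bigl(\dD(x,v_i)+\dD(v_i,v_j)+\dD(v_j,y)\bigr)-\dD(x,y). \]
If the defect is at most $\ep$, then $\dD(v_i,v_j)\le \dD(x,v_j)-\dD(x,v_i)+\ep$ for $i\le j$. Hence, whenever $0=i_0\le\dots\le i_b=m$,
\begin{equation}\label{eq:telescope}
 \sum_{l=1}^b \dD(v_{i_{l-1}},v_{i_l})\le \dD(x,y)+b\ep .
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every Dirac operator on a finite connected graph, any two vertices $x,y$ are joined by a path of defect at most
\[ C\bigl(\tau+\tau^{2/3}\,\dD(x,y)^{1/3}\bigr). \]
\end{theorem}

No assumption is made on the degrees, the weights, the phases, or the sizes of the blocks.

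A second property of Connes' formula on a manifold is that it gives the Kantorovich distance between mixed states. For probability measures $\mu,\nu$ on $V$, let $\dD(\mu,\nu)$ be the supremum of $\mu(a)-\nu(a)$ over admissible $a$, and let $W(\mu,\nu)$ be the optimal transport cost for the metric $\dD$ on $V$. These differ in general; see \cite{Rie99,Mar12}. They too agree at large scales.

\begin{theorem}\label{thm:states}
For every Dirac operator on a finite connected graph and all probability measures $\mu,\nu$ on $V$,
\[ 0\le W(\mu,\nu)-\dD(\mu,\nu)\le 3\,\tau^{2/3}\,W(\mu,\nu)^{1/3}. \]
\end{theorem}

Both error terms are best possible, in their dependence on the distance and on $n$, even in the scalar setting. In the next statement all implied constants are absolute.

\begin{theorem}\label{thm:sharp}
For every integer $q\ge1$ there are arbitrarily large graphs with $\Delta\le8$, carrying Dirac operators with nonnegative scalar entries and weights in $[1,6]$, for which the following hold with an absolute constant $c>0$.
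\begin{itemize}
\item[(i)] There are vertices $x,y$ with $\dD(x,y)\asymp q^3\log n$ such that every path from $x$ to $y$ has defect at least $c\,\tau^{2/3}\dD(x,y)^{1/3}$.
\item[(ii)] There are measures $\mu,\nu$ with $W(\mu,\nu)\asymp q^3\log n$ and $W(\mu,\nu)-\dD(\mu,\nu)\ge c\,\tau^{2/3}W(\mu,\nu)^{1/3}$.
\end{itemize}
\end{theorem}

The original reason for studying $\dD$ on graphs was to discretize continuous spaces \cite{BLS94}. We can now say exactly which spaces are obtained.

\begin{theorem}\label{thm:limits}
Let $D_j$ be Dirac operators on finite connected graphs $(V_j,E_j)$ whose meshes tend to $0$, and suppose that $(V_j,d^{D_j})$ converges in the Gromov--Hausdorff sense to a compact metric space $X$. Then $X$ is a geodesic space, and the spaces of probability measures on $V_j$, with the distances $d^{D_j}$, converge to the space of probability measures on $X$ with its Kantorovich distance. Conversely, every compact geodesic space is such a limit.
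\end{theorem}

For lattices we identify the limit and estimate the rate of convergence. Call $D$ \textit{periodic} if $G$ is an infinite, connected, locally finite graph on which $\Z^r$ acts freely with finitely many vertex orbits, preserving $D$.

\begin{theorem}\label{thm:lattice}
\begin{itemize}
\item[(i)] Let $D$ be periodic and let $o\in V$. There are a norm $\Norm{\cdot}_D$ on $\R^r$, given by \eqref{eq:norm}, and a constant $C_D$ such that for all $\xi\in\Z^r$,
\[ 0\le \dD(o,o+\xi)-\Norm{\xi}_D\le C_D\,|\xi|^{1/3}\log^{2/3}(2+|\xi|). \]
\item[(ii)] Let $D$ be the adjacency matrix of $\Z^2$, let $k\ge1$, and let $j'_k$ be the first positive zero of the derivative of the Bessel function $J_k$. Then
\[ \frac{j_k'}{2}\le \dD\bigl((0,0),(k,k)\bigr)\le\Bigl(1+\frac3k\Bigr)\frac{j'_k}{2}. \]
In particular, this distance is $k/2+0.4043\ldots\,k^{1/3}+O(1)$.
\end{itemize}
\end{theorem}

So the exponent in (i) cannot be lowered. By contrast, a periodic geodesic distance stays within a bounded distance of a norm \cite{Bur92}, and so does $\dD$ along an axis of $\Z^2$ \cite{BLS94,Atz96}. Corollary \ref{cor:curved} gives the continuum limit for lattice operators with variable coefficients.

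Finally, we consider locality, which is also an ingredient in the proof of Theorem \ref{thm:main}. Besnard \cite[Section 5]{Bes21} expected a far away vertex to have little influence on $\dD(x,y)$. Swartz disproved this with graphs of growing degree and asked whether it holds when the degree is bounded \cite[Section 7.3]{Swa26}. It does. It also holds for arbitrary degrees when ``far away'' is measured by $\dD$ itself. For $U\subseteq V$, write $\dD_U$ for the distance defined by the compression $D_U$ of $D$ to $U$.

\begin{theorem}\label{thm:local}
There is an absolute constant $C_0$ with the following property. Let $x\ne y$, let $U\subseteq V$, let $R\ge C_0\,\dD(x,y)$, and assume one of the following:
\begin{itemize}
\item[(i)] $V\setminus U=\{z\}$ and $\dD(x,z)\ge R$;
\item[(ii)] $\ell^D(x,z)\ge\Delta R$ for all $z\notin U$;
\item[(iii)] $\dD(x,z)\ge 2R+\tau$ for all $z\notin U$.
\end{itemize}
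Then $x,y\in U$ and
\begin{equation}\label{eq:local}
 1\le\frac{\dD_U(x,y)}{\dD(x,y)}\le 1+C_0\,\frac{\dD(x,y)}{R}.
\end{equation}
\end{theorem}

The obstacle to Theorems \ref{thm:main} and \ref{thm:states} is that the maximum of two admissible functions need not be admissible. By a theorem of Rieffel \cite[Section 8]{Rie99}, closure under maxima is precisely what distinguishes ordinary Lipschitz seminorms. Our main tool is that the \textit{soft maximum} $\lambda^{-1}\log\sum_k e^{\lambda a_k}$ of any number of admissible functions is admissible up to a factor $1+O(\lambda^2h^2)$. For $n$ functions it differs from the maximum by at most $\lambda^{-1}\log n$. Balancing $\lambda^2h^2d$ against $\lambda^{-1}\log n$ produces the cube root.

Section \ref{sect:prelim} collects standard estimates, and Section \ref{sect:soft} develops a calculus for soft maxima. We prove Theorem \ref{thm:local} in Section \ref{sect:local} and Theorem \ref{thm:main} in Section \ref{sect:geod}. Section \ref{sect:states} contains the proofs of Theorems \ref{thm:states} and \ref{thm:limits}, and Section \ref{sect:periodic} treats lattice operators. The examples behind Theorems \ref{thm:lattice}(ii) and \ref{thm:sharp} are in Section \ref{sect:examples}.

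\section{Preliminaries}\label{sect:prelim}

Graphs are finite unless we say otherwise, so that the supremum in \eqref{eq:def} is attained. On an infinite graph, $L(a)$ is the norm of the matrix with blocks $(a_u-a_v)D_{uv}$. The letter $C$ denotes constants that may change from line to line. We use the Schur test in the following form: if $M$ is a symmetric matrix with nonnegative entries and $M\psi\le c\psi$ for a positive function $\psi$, then $\Norm{M}\le c$.

\begin{proposition}[{\cite[Proposition 4]{IKM01}}, {\cite[Theorems 1 and 5]{Bes21}}]\label{prop:basic}
We have $\dD\le\dD_U$ on $U$. If $|a_u-a_v|\le w_{uv}$ on every edge, then $L(a)\le\Delta$. Moreover, $\ell^D/\Delta\le\dD\le\ell^D$.
\end{proposition}

These statements remain true for block matrices and for infinite graphs. Indeed, compression does not increase norms, the $(u,v)$-block of $[a,D]$ has norm $|a_u-a_v|/w_{uv}$, and the Schur test applies to the matrix of these norms.

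\begin{lemma}\label{lem:standard}
Let $a$ be a real function.
\begin{itemize}
\item[(i)] If $|a_u-a_v|\le h$ whenever the block $M_{uv}$ is nonzero, then $\Norm{[a,M]}\le h\Norm{M}$.
\item[(ii)] We have $L(T\sin(a/T))\le L(a)$ for $T>0$. If $\theta$ is smooth and $\theta'$ has compact support, then $L(\theta(a))\le C_\theta L(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
For unit vectors $\psi,\psi'$, the function $t\mapsto\langle\psi,e^{\ii ta}Me^{-\ii ta}\psi'\rangle$ is bounded by $\Norm M$ on $\R$ and has frequencies in $[-h,h]$. By Bernstein's inequality \cite[Theorem 11.1.2]{Boa54}, its derivative at $0$ is at most $h\Norm M$ in modulus. This is (i).

Differentiating $e^{\ii ta}De^{-\ii ta}$ gives $L(e^{\ii ta})\le|t|L(a)$, and the first claim in (ii) follows. For the second, write $\theta'(u)=\int f(t)e^{\ii tu}\,dt$. Then $\theta(u)-\theta(0)=\int f(t)(e^{\ii tu}-1)(\ii t)^{-1}\,dt$, so $C_\theta=\int|f|$ works.
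\end{proof}

Our upper bounds for $\dD$ in examples all come from one test vector.

\begin{lemma}\label{lem:current}
Suppose that $D$ has nonnegative scalar entries and that $t\colon V\to\Z$ changes by exactly $1$ across each edge. Write $u\to v$ if $\{u,v\}\in E$ and $t(v)=t(u)+1$. If $a$ is admissible and $\phi$ is real and finitely supported, then
\[ 2\sum_{u\to v}D_{uv}\phi_u\phi_v(a_v-a_u)\le\sum_v\phi_v^2 . \]
Consequently, in any graph, the endpoints of an induced path with $j$ edges whose Dirac entries equal $1$ are at distance at most $(j+1)/2$.
\end{lemma}

\begin{proof}
The left side is $\langle\psi,\ii[a,D]\psi\rangle$ for $\psi_v=\ii^{t(v)}\phi_v$. For the last claim, compress to the path and take $\phi=1$.
\end{proof}

\section{Upper gradients and soft maxima}\label{sect:soft}

The number $L(a)$ does not record where $a$ is steep. To keep this information, we call $\omega\colon V\to[0,\infty)$ an \textit{upper gradient} of the real function $a$ if
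\[ -\omega\le \ii[a,D]\le\omega \]
as self-adjoint operators. The name is borrowed from analysis on metric spaces \cite{HK98}. If $\omega$ is an upper gradient of $a$, then $L(a)\le\max\omega$. If $\omega,\omega'$ are upper gradients of $a,a'$ and $c,c'\in\R$, then $|c|\omega+|c'|\omega'$ is an upper gradient of $ca+c'a'$.

We need two chain rules. The first comes from the resolvent formula behind the operator monotonicity of the logarithm \cite[Chapter V]{Bha97}. The second uses exponential conjugation, as in the Combes--Thomas method \cite{CT73}.

\begin{lemma}\label{lem:log}
Let $\omega$ be an upper gradient of $g>0$, and let $c>0$. Then $c\,\omega/(g(g+c))$ is an upper gradient of $\log(1+c/g)$, and $\omega/g$ is an upper gradient of $\log g$.
\end{lemma}

\begin{proof}
For $t\ge0$ we have $[(g+t)^{-1},D]=-(g+t)^{-1}[g,D](g+t)^{-1}$. Hence $\omega/(g+t)^2$ is an upper gradient of $(g+t)^{-1}$. Integrating over $0\le t\le c$ gives the first claim. For the second, subtract the constant $\log c$ and let $c\to\infty$.
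\end{proof}

For $0<\lambda\le1/h$, put
\[ s=s(\lambda)=\frac{\sinh(\lambda h/2)}{\lambda h/2},\qquad\text{so that}\qquad 1\le s\le1+\frac{(\lambda h)^2}{20}. \]
Say that $a$ has \textit{small steps} if $|a_u-a_v|\le h$ on every edge. By the definition of $h$, admissible functions have small steps.

\begin{lemma}\label{lem:exp}
If $a$ has small steps and $L(a)\le K$, then $Ks\lambda e^{\lambda a}$ is an upper gradient of $e^{\lambda a}$.
\end{lemma}

\begin{proof}
The matrix $Y=e^{-\lambda a/2}[e^{\lambda a},D]e^{-\lambda a/2}$ has blocks $2\sinh(\lambda(a_u-a_v)/2)D_{uv}$. Writing $\ad_a=[a,\cdot\,]$, we therefore have
\[ Y=2\sum_{j\ge0}\frac{(\lambda/2)^{2j+1}}{(2j+1)!}\ad_a^{2j+1}(D). \]
By Lemma \ref{lem:standard}(i), $\lVert\ad_a^{2j+1}(D)\rVert\le Kh^{2j}$. Thus $\Norm Y\le(2K/h)\sinh(\lambda h/2)=Ks\lambda$. Now multiply $-Ks\lambda\le\ii Y\le Ks\lambda$ on both sides by $e^{\lambda a/2}$.
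\end{proof}

\begin{proposition}[soft maximum]\label{prop:soft}
Let $a_1,\dots,a_N$ be functions with small steps and $L(a_k)\le K$, and let $F=\lambda^{-1}\log\sum_ke^{\lambda a_k}$. Then $F$ has small steps, $L(F)\le Ks$, and
\[ \max_k a_k\le F\le\max_ka_k+\lambda^{-1}\log N. \]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:exp}, $g=\sum_k e^{\lambda a_k}$ has the upper gradient $Ks\lambda g$. By Lemma \ref{lem:log}, $F$ has the constant upper gradient $Ks$. Since $g_u\le e^{\lambda h}g_v$ on every edge, $F$ has small steps. The displayed bounds are immediate.
\end{proof}

The function $\dD(x,\cdot)$ need not be admissible, but we can now construct a substitute for it. A set $S\subseteq V$ is a \textit{$\delta$-net} if every vertex is within $\dD$-distance $\delta$ of $S$. In particular, $V$ is a $0$-net.

\begin{lemma}\label{lem:P}
Let $S$ be a $\delta$-net with $N$ elements, and let $x\in V$. There is a function $P>0$ with upper gradient $s\lambda P$ such that $P(x)=N$ and $P\ge e^{\lambda(\dD(x,\cdot)-2\delta)}$.
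\end{lemma}

\begin{proof}
For $p\in S$ choose an admissible $a_p$ with $a_p(x)=0$ and $a_p(p)=\dD(x,p)$, and put $P=\sum_pe^{\lambda a_p}$. If $\dD(v,p)\le\delta$, then $a_p(v)\ge\dD(x,p)-\delta\ge\dD(x,v)-2\delta$. The upper gradient comes from Lemma \ref{lem:exp}.
\end{proof}

\section{Deletion of vertices that are far away}\label{sect:local}

All three cases of Theorem \ref{thm:local} follow from one cutoff estimate, in the spirit of IMS localization \cite[Section 3.1]{CFKS87}. In this proposition $G$ may be infinite, provided that $D$ is bounded and $U$ is finite.

\begin{proposition}\label{prop:cutoff}
There is an absolute constant $C_0$ such that the following holds. Let $x\ne y$ and $R\ge C_0\dD(x,y)$. Suppose that some bounded admissible function $F$ satisfies $F(x)=0$ and $F\ge R$ outside $U$. Then $x,y\in U$, and \eqref{eq:local} holds.
\end{proposition}

\begin{proof}
Fix a smooth $\theta\colon\R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, and let $C_0=2+8C_\theta^2$. Put $d=\dD(x,y)$, $\sigma=\theta(F/R)$, and $\chi=1-\sigma^2$. Then $L(\sigma)\le C_\theta/R$ and $\chi=0$ outside $U$. Since $F(y)\le d\le R/2$, we have $\chi(x)=\chi(y)=1$.

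Let $e=\min(\dD_U(x,y),2d)$, and choose $b$ admissible for $D_U$ with $b(x)=0$ and $b(y)=e$. Put $T=\sqrt{eR}$ and $\beta=T\sin(b/T)$, extended by zero outside $U$. Then $|\beta|\le T$, and $\beta|_U$ is admissible for $D_U$ by Lemma \ref{lem:standard}(ii). For $a=\chi\beta\chi$ we have
\[ [a,D]=\chi[\beta,D]\chi+\chi\beta[\chi,D]+[\chi,D]\beta\chi,\qquad [\chi,D]=-\sigma[\sigma,D]-[\sigma,D]\sigma . \]
The term $\chi[\beta,D]\chi$ involves only $D_U$, and $\chi^2\le1-\sigma^2$. Each of the four remaining terms has a factor $\sigma$ that can be moved to the far left or the far right. So, for a unit vector $\psi$,
\[ |\langle\psi,[a,D]\psi\rangle|\le1-\Norm{\sigma\psi}^2+\frac{4C_\theta T}{R}\Norm{\sigma\psi}\le1+\frac{4C_\theta^2e}{R}. \]
As $[a,D]$ is skew-adjoint, this bounds $L(a)$. Therefore
\[ e-\frac{e^2}{6R}\le T\sin(e/T)=a_y-a_x\le d\Bigl(1+\frac{4C_\theta^2e}{R}\Bigr). \]
Using $e\le2d$, we obtain $e-d<C_0d^2/R\le d$. Hence $e=\dD_U(x,y)$, which proves the upper bound in \eqref{eq:local}. The lower bound is Proposition \ref{prop:basic}.
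\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We supply the function $F$. In case (i), take an admissible $F$ with $F(x)=0$ and $F(z)=\dD(x,z)$. In case (ii), take $F=\min(\ell^D(x,\cdot)/\Delta,R)$, which is admissible by Proposition \ref{prop:basic}. In case (iii), apply Lemma \ref{lem:P} with $S=V$ and $\lambda=1/h$, and take $F=\frac h2\log(P/n)$. Then $L(F)\le s/2\le1$ by Lemma \ref{lem:log}, $F(x)=0$, and $F\ge(\dD(x,\cdot)-\tau)/2$.
\end{proof}

\begin{remark}
Case (ii) remains valid for periodic $D$ and finite $U$. It also controls edge deletion. Suppose that (ii) holds with $R\ge2C_0\dD(x,y)$, and that $D'$ is obtained by deleting any set of edges, none with both endpoints in $U$. Then $D'_U=D_U$, and (ii) holds for $D'$ on the component of $x$. Comparing both distances with $\dD_U$ gives $d^{D'}(x,y)/\dD(x,y)=1+O(\dD(x,y)/R)$.
\end{remark}

\section{Construction of approximate geodesics}\label{sect:geod}

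We first find intermediate points. The idea is that if two balls are disjoint, then we can add a function that is steep on the first to a function that is steep on the second, and the sum is almost admissible. We allow a general net for use in Section \ref{sect:states}.

\begin{proposition}\label{prop:mid}
Let $S$ be a $\delta$-net with $N\ge2$ elements, and put $\tau_S=h\log N$. Let $x,y\in V$, $d=\dD(x,y)$, and $0\le t\le d$. There is a vertex $z$ with
\[ \dD(x,z)\le t+\ep,\qquad \dD(z,y)\le d-t+\ep,\qquad\text{where }\ \ep=4\delta+4\tau_S^{2/3}d^{1/3}. \]
\end{proposition}

\begin{proof}
We may assume that $x\ne y$. Suppose that the open balls with centers $x,y$ and radii $r_1,r_2>0$ are disjoint. It suffices to prove that $r_1+r_2<d+2\ep$. Each ball omits the center of the other, so $r_1,r_2\le d$. If $d\le\tau_S$, then $r_1+r_2\le 2d\le d+\tau_S^{2/3}d^{1/3}$, and we are done. Assume now that $d>\tau_S$, and define $\lambda$ by $\lambda h=(\tau_S/d)^{1/3}$.

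Let $P$ be the function of Lemma \ref{lem:P} for the vertex $x$, and put
\[ c=\frac{e^{\lambda(r_1-2\delta)}}{N},\qquad f_1=\frac1\lambda\log\Bigl(1+\frac cP\Bigr). \]
By Lemma \ref{lem:log}, $f_1$ has the upper gradient $\omega_1=sc/(P+c)\le s$. Since $P(x)=N$,
\[ f_1(x)\ge r_1-2\delta-2\lambda^{-1}\log N. \]
Outside the first ball we have $P\ge Nc$, so $\omega_1\le s/N$ and $f_1\le1/(\lambda N)$ there. Define $f_2$ and $\omega_2$ in the same way from $y$ and $r_2$.

Every vertex lies outside at least one of the balls. Hence $\omega_1+\omega_2\le s(1+1/N)$ everywhere, and $L(f_1-f_2)\le s(1+1/N)$. Evaluating $f_1-f_2$ at $x$ and $y$ gives
\begin{equation}\label{eq:balls}
 r_1+r_2-4\delta-\frac{4\log N+2/N}{\lambda}\le s\Bigl(1+\frac1N\Bigr)d .
\end{equation}

Next, we claim that $d\le N(2\delta+h)$. Replace each vertex of a path from $x$ to $y$ by a nearest point of $S$, and erase loops. This leaves at most $N-1$ steps, each of length at most $2\delta+h$, and the claim follows. Since $s\le1.05$ and $h\le1/\lambda$, we get $sd/N\le2.1\delta+1.05/\lambda$. As $N\ge2$, \eqref{eq:balls} now yields
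\[ r_1+r_2\le d+\frac{(\lambda h)^2d}{20}+7\delta+\frac{7\log N}{\lambda}=d+7\delta+7.05\,\tau_S^{2/3}d^{1/3}<d+2\ep. \qedhere\]
\end{proof}

We now bisect repeatedly. The errors form a geometric series, and locality supplies paths at the last scale.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=\dD(x,y)$ and $\rho_j=2^{-j}d$, and let $J\ge0$ be least with $\rho_J<125\tau$. Set $z(0)=x$ and $z(1)=y$. For $j\le J$ we choose vertices $z(t)$, $t\in2^{-j}\Z\cap[0,1]$, so that consecutive ones satisfy
\begin{equation}\label{eq:dyadic}
 \dD\bigl(z(t),z(t+2^{-j})\bigr)\le\rho_j+25\tau^{2/3}\rho_j^{1/3}.
\end{equation}
This holds for $j=0$. If it holds for some $j<J$, then its right side is at most $2\rho_j$, because $\rho_j\ge125\tau$. Proposition \ref{prop:mid} with $S=V$ gives a midpoint whose distance to each of $z(t)$ and $z(t+2^{-j})$ is at most
\[ \rho_{j+1}+\bigl(12.5+4\cdot2^{1/3}\bigr)\tau^{2/3}\rho_j^{1/3}\le\rho_{j+1}+25\tau^{2/3}\rho_{j+1}^{1/3}. \]
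This completes the induction.

An interval $[t,t']$ with endpoints in $2^{-J}\Z\cap[0,1]$ splits into dyadic intervals with at most two of each length. Since $\sum_{j\ge0}2^{-j/3}<5$, summing \eqref{eq:dyadic} gives
\begin{equation}\label{eq:coarse}
 \dD(z(t),z(t'))\le(t'-t)d+250\,\tau^{2/3}d^{1/3}.
\end{equation}

At level $J$, consecutive vertices are at distance at most $250\tau$. Apply Theorem \ref{thm:local}(iii) to such a pair, with $R=250C_0\tau$ and with $U$ the ball of radius $2R+\tau$ about $z(t)$. It shows that their $\dD_U$-distance is finite, so they are joined by a path inside $U$. Concatenating these paths gives a walk from $x$ to $y$.

If $v$ precedes $v'$ on this walk, then $v$ and $v'$ lie within $2R+\tau$ of vertices $z(t)$ and $z(t')$ with $t\le t'$. Applying \eqref{eq:coarse} to $[0,t]$, $[t,t']$, and $[t',1]$, we find
\[ \dD(x,v)+\dD(v,v')+\dD(v',y)\le d+750\,\tau^{2/3}d^{1/3}+4(2R+\tau). \]
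Erasing loops preserves the order of the remaining vertices and gives the required path.
\end{proof}

\section{Mixed states and continuum limits}\label{sect:states}

Theorem \ref{thm:states} is the case $S=V$ of the following proposition. Its proof is the lattice argument from the Stone--Weierstrass theorem, carried out with soft maxima and minima.

\begin{proposition}\label{prop:states}
Let $S$ be a $\delta$-net with $N\ge2$ elements, and put $\tau_S=h\log N$. Then
\[ 0\le W(\mu,\nu)-\dD(\mu,\nu)\le5\delta+3\tau_S^{2/3}W(\mu,\nu)^{1/3}. \]
\end{proposition}

\begin{proof}
Write $W=W(\mu,\nu)$. By Kantorovich duality, $W$ is the maximum of $\mu(f)-\nu(f)$ over functions $f$ that are $1$-Lipschitz for $\dD$. Admissible functions are $1$-Lipschitz, which gives the first inequality. The second is trivial if $W\le\tau_S$. Otherwise, let $\lambda h=(\tau_S/W)^{1/3}$, and let $f$ attain the maximum.

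For $p,q\in S$ there is an admissible function $a_{pq}$ that agrees with $f$ at $p$ and $q$: multiply an optimal function for $\dD(p,q)$ by a number in $[-1,1]$, and add a constant. Put
\[ F_p=\frac1\lambda\log\sum_{q\in S}e^{\lambda a_{pq}},\qquad F=-\frac1\lambda\log\sum_{p\in S}e^{-\lambda F_p}. \]
Two applications of Proposition \ref{prop:soft} give $L(F)\le s^2\le1+(\lambda h)^2/9$. On $S$ we have $F_p\ge f$, while $F_p(p)=f(p)+\lambda^{-1}\log N$. Hence $|F-f|\le\lambda^{-1}\log N$ on $S$, and $|F-f|\le\lambda^{-1}\log N+(1+s^2)\delta$ on $V$. It follows that
\[ W\le s^2\dD(\mu,\nu)+\frac{2\log N}{\lambda}+5\delta\le\dD(\mu,\nu)+\Bigl(\frac19+2\Bigr)\tau_S^{2/3}W^{1/3}+5\delta. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Fix $\delta>0$. Because $X$ is compact, for large $j$ the spaces $V_j$ have bounded diameters and have $\delta$-nets of bounded size. For these nets, $\tau_S\to0$. As $\delta$ is arbitrary, the errors in Propositions \ref{prop:mid} and \ref{prop:states} tend to $0$ uniformly as $j\to\infty$.

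By Proposition \ref{prop:mid} and compactness, any two points of $X$ have a midpoint. So $X$ is geodesic \cite[Theorem 2.4.16]{BBI01}. If $V_j$ and $X$ lie at Hausdorff distance less than $\eta$ in a common metric space, then their spaces of measures lie at Hausdorff distance at most $\eta$ for the Kantorovich metric. (Push measures forward by maps that move points by less than $\eta$.) Together with Proposition \ref{prop:states}, this proves the convergence of the spaces of measures.

Conversely, every compact geodesic space is a limit of finite metric graphs \cite[Proposition 7.5.5]{BBI01}, and we may take their edge lengths to be rational. It suffices to approximate one such graph $\Gamma$. Subdivide $\Gamma$ into edges of a small common length $\eta$, and let $D$ be $(2\eta)^{-1}$ times the adjacency matrix. The mesh is at most $2\eta$. Shortest paths are induced, so Lemma \ref{lem:current} gives $\dD(x,y)\le\dist_\Gamma(x,y)+\eta$.

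For a lower bound, change to $0$ the length of every small edge that meets a vertex of degree at least $3$, and let $a$ be the resulting distance from $x$. Each row of $[a,D]$ has at most two nonzero entries, each of modulus at most $1/2$. So $a$ is admissible. The number of altered edges is bounded in terms of $\Gamma$, whence $\dD(x,y)\ge\dist_\Gamma(x,y)-C_\Gamma\eta$. Let $\eta\to0$.
\end{proof}

\section{Lattice Dirac operators}\label{sect:periodic}

In this section, constants may depend on the lattice operator.

\subsection{Periodic operators}

Let $D$ be periodic. Choose $\pi\colon V\to\Z^r$ with $\pi(o)=0$ and $\pi(v+\xi)=\pi(v)+\xi$, and put $\rho(\xi)=\dD(o,o+\xi)$. The function $\rho$ is subadditive, and $\rho(\xi)\asymp|\xi|$ by Proposition \ref{prop:basic}. Let $K$ be the set of $p\in\R^r$ for which some admissible $a$ satisfies $a(v+\xi)=a(v)+p\cdot\xi$ for all $v$ and $\xi$. The set $K$ is convex, symmetric, and bounded. It contains all small $p$, as the functions $p\cdot\pi$ show. Hence
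\begin{equation}\label{eq:norm}
 \Norm{\xi}_D=\sup_{p\in K}\,p\cdot\xi
\end{equation}
is a norm, and $\Norm\xi_D\le\rho(\xi)$ on $\Z^r$.

\begin{lemma}\label{lem:stable}
For $\xi\in\Z^r$, we have $\rho(k\xi)/k\to\Norm\xi_D$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The limit exists by subadditivity, and it is at least $\Norm\xi_D$. For a positive integer $M$, put $k=M^2$ and choose an admissible $a$ with $a(o+k\xi)-a(o)\ge\rho(k\xi)-1$. The average
\[ b_M(v)=\frac1{kM^r}\sum_{j=0}^{k-1}\ \sum_{\eta\in\{1,\dots,M\}^r}a(v+j\xi+\eta) \]
is admissible, and $b_M(o+\xi)-b_M(o)\ge\rho(k\xi)/k-C/M$. The increment of $b_M$ across an edge changes by $O(1/M)$ when the edge is translated by a basis vector.

A subsequence of $b_M-b_M(o)$ converges pointwise to an admissible function $b$ with periodic increments. Since $G$ is connected, $b(v+\eta)=b(v)+p\cdot\eta$ for some $p$. This $p$ lies in $K$ and satisfies $p\cdot\xi\ge\lim\rho(k\xi)/k$.
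\end{proof}

Theorem \ref{thm:main} lets us use Burago's argument for periodic geodesic metrics \cite{Bur92}. We need the Hobby--Rice theorem \cite{HR65}: given an integrable function from an interval to $\R^r$, the interval can be cut into at most $r+1$ subintervals so that the alternating sum of the integrals over them is zero.

\begin{proof}[Proof of Theorem \ref{thm:lattice}(i)]
Put $e(\xi)=|\xi|^{1/3}\log^{2/3}(2+|\xi|)$. We show that
\begin{equation}\label{eq:double}
 2\rho(\xi)\le\rho(2\xi)+Ce(\xi).
\end{equation}
We may assume that $|\xi|$ is large. Let $U$ be the $\ell^D$-ball of radius $|\xi|^2$ about $o$. It induces a connected graph with $O(|\xi|^{2r})$ vertices and bounded mesh. By Theorem \ref{thm:local}(ii), $\dD_U(o,o+2\xi)\le\rho(2\xi)+C$. Theorem \ref{thm:main} for $D_U$ gives a path $v_0,\dots,v_m$ from $o$ to $o+2\xi$ of defect at most $Ce(\xi)$.

Apply the Hobby--Rice theorem to the derivative of the piecewise linear curve through $\pi(v_0),\dots,\pi(v_m)$, and round the cut points to integers. We obtain $0=i_0\le\dots\le i_{r+1}=m$ such that the vectors $\pi(v_{i_l})-\pi(v_{i_{l-1}})$ with $l$ odd add up to $\xi+O(1)$, as do those with $l$ even. Since $\dD(v,o+\pi(v))$ is bounded, subadditivity and \eqref{eq:telescope} give
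\[ 2\rho(\xi)\le C+\sum_l\dD_U(v_{i_{l-1}},v_{i_l})\le\rho(2\xi)+Ce(\xi). \]
This proves \eqref{eq:double}. Iterating it gives $\rho(\xi)\le2^{-k}\rho(2^k\xi)+C\sum_{j\ge0}2^{-j}e(2^j\xi)$. The sum is $O(e(\xi))$, and Lemma \ref{lem:stable} finishes the proof.
\end{proof}

\subsection{Variable coefficients}

Let $\T^r=\R^r/\Z^r$. For $\xi$ in a finite symmetric subset of $\Z^r\setminus\{0\}$ containing the basis vectors, let $c_\xi$ be a continuous matrix-valued function on $\T^r$, with $c_{-\xi}=c_\xi^*$. Assume that $c_\xi$ vanishes nowhere when $\xi$ is a basis vector. For large $m$, define $D_m$ on the grid $m^{-1}\Z^r/\Z^r$ by
\[ (D_m)_{v,\,v+\xi/m}=m\,c_\xi\bigl(v+\xi/(2m)\bigr). \]
Let $\Norm{\cdot}_x$ be the norm dual to
\[ H(x,p)=\max_{\vartheta\in\R^r}\Bigl\lVert\sum_\xi(p\cdot\xi)\,c_\xi(x)\,e^{\ii\xi\cdot\vartheta}\Bigr\rVert. \]

\begin{corollary}\label{cor:curved}
The distances $d^{D_m}$ converge uniformly to the Finsler distance on $\T^r$ in which a Lipschitz curve $\gamma$ has length $\int\Norm{\dot\gamma}_\gamma$.
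\end{corollary}

\begin{proof}
By Proposition \ref{prop:basic}, $d^{D_m}$ is comparable to the flat distance uniformly in $m$, and the mesh is $O(1/m)$. By the Arzel\`a--Ascoli theorem, it is enough to identify each subsequential limit $d_\infty$. By Theorem \ref{thm:limits}, $d_\infty$ is geodesic.

Fix $x$ and a small $\eta>0$, and let $|y-x|\le\eta^2$. Let $D^x_m$ be the periodic operator on $m^{-1}\Z^r$ with constant blocks $m\,c_\xi(x)$. The Fourier transform and Theorem \ref{thm:lattice}(i) show that its distance between the grid points nearest to $x$ and $y$ tends to $\Norm{y-x}_x$.

Let $U$ be the set of grid points in the cube of side $\eta$ centered at $x$. By Theorem \ref{thm:local}(ii), compressing $D_m$ or $D_m^x$ to $U$ changes the distance in question by a factor $1+O(\eta)$ for large $m$. A function admissible for either compression has increments $O(1/m)$ between points $v,v+\xi/m$ of $U$. The Schur test then shows that the two compressed seminorms agree up to a factor $1+O(\kappa)$, where $\kappa$ is the largest oscillation of a coefficient on the cube.

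Thus $d_\infty(x,y)=(1+o(1))\Norm{y-x}_x$ uniformly as $|y-x|\to0$. Hence $d_\infty$ assigns each Lipschitz curve its Finsler length. Being geodesic, it is the Finsler distance.
\end{proof}

\begin{example}
Let $g$ be a Riemannian metric on $\T^r$, and choose continuous Hermitian matrices $\gamma^j(x)$ with $\gamma^j\gamma^k+\gamma^k\gamma^j=2g^{jk}$. The naive lattice Dirac operator has $c_{\pm e_j}=\pm\gamma^j/(2\ii)$, so
\[ H(x,p)=\max_{\vartheta}\Bigl\lVert\sum_jp_j\cos\vartheta_j\,\gamma^j\Bigr\rVert=\max_{\pm}\,\bigl|(\pm p_1,\dots,\pm p_r)\bigr|_g . \]
Its noncommutative distance therefore converges to the Riemannian distance of $g$ if and only if $g$ is diagonal in the lattice coordinates. The extra sign choices come from the momenta $\vartheta_j=\pi$ that cause fermion doubling.
\end{example}

\section{Examples in which the cube root occurs}\label{sect:examples}

Both examples are products. Let $X$ be a connected, locally finite graph, and let $B$ be a bounded symmetric matrix with nonnegative entries whose nonzero off-diagonal entries correspond to the edges of $X$. Let $I\subseteq\Z$ be an interval with adjacency matrix $A$, and let $D=A\otimes B$ on $I\times X$. Write $\dist$ for the graph-theoretic distance in $X$.

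\begin{lemma}\label{lem:product}
Let $(t_1,u_1),(t_2,u_2)\in I\times X$ with $t_2-t_1=2T>0$, and put $R(v)=T+\dist(v,\{u_1,u_2\})$. If $\kappa>0$ and a function $\phi>0$ satisfy $\kappa B\phi\le R\phi$, then $\dD((t_1,u_1),(t_2,u_2))\ge\kappa$.
\end{lemma}

\begin{proof}
Shift $t$ so that $t_1=-T$ and $t_2=T$. Let $a(t,v)$ be $t/R(v)$ truncated to $[-1,1]$. Its values at the two given points are $-1$ and $1$, so it suffices to show that $L(a)\le2/\kappa$.

We claim that $a(t,v)\le a(t+1,v')$ whenever $B_{vv'}\ne0$. Suppose that $t\ge0$. Then $(t+1)/R(v')\ge(t+1)/(R(v)+1)\ge\min(t/R(v),1)$, as required. The case $t+1\le0$ is symmetric, and the remaining case is clear from the signs.

Apply the Schur test to the absolute values of the entries of $[a,D]$, with $\psi(t,v)=R(v)\phi(v)$. By the claim, the weighted sum of the row indexed by $(t,v)$ is at most
\[ \sum_{v'}B_{vv'}\bigl(a(t+1,v')-a(t-1,v')\bigr)R(v')\phi(v')\le2(B\phi)(v)\le\frac2\kappa\,\psi(t,v). \qedhere\]
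\end{proof}

\subsection{The diagonal of the square lattice}

\begin{proof}[Proof of Theorem \ref{thm:lattice}(ii)]
In the coordinates $t=x_1+x_2$ and $u=x_1-x_2$, the square lattice is one component of the product with $I=X=\Z$ and $B=A$. The two vertices become $(0,0)$ and $(2k,0)$, so $R(u)=k+|u|$. Put $\zeta=j'_k$ and $\phi_u=J_{k+|u|}(\zeta)$.

We use standard facts about Bessel functions \cite[Sections 10.6 and 10.21]{DLMF}. The number $\zeta$ is less than the first positive zero of $J_\nu$ for every $\nu\ge k$, so $\phi>0$. Also $J_{\nu-1}(\zeta)+J_{\nu+1}(\zeta)=(2\nu/\zeta)J_\nu(\zeta)$, and $J_k'(\zeta)=0$ says that $J_{k+1}(\zeta)=(k/\zeta)J_k(\zeta)$. Together these give
\begin{equation}\label{eq:bessel}
 \tfrac{\zeta}{2}A\phi=R\phi .
\end{equation}
The lower bound now follows from Lemma \ref{lem:product}.

For the upper bound, return to the original coordinates. Let $a$ be admissible and put $\delta=a(k,k)-a(0,0)$. Apply Lemma \ref{lem:current} to the function equal to $\phi_{x_1-x_2}$ on $\{0,\dots,k\}^2$ and to $0$ elsewhere. For $0\le j<k$, the edges of this square between the diagonals $u=j$ and $u=j+1$ form a staircase from $(j,0)$ to $(k,k-j)$. The total increment of $a$ along it is at least $\delta-(j+1)$, by the last claim of Lemma \ref{lem:current}. The same holds for its mirror image.

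Put $m_j=\min(j,k)+1$. Since $\delta\le k+1$, the terms with $j\ge k$ in the following sum are nonpositive, and we obtain
\[ 4\sum_{j\ge0}\phi_j\phi_{j+1}(\delta-m_j)\le\sum_{u\in\Z}\max(k+1-|u|,0)\,\phi_u^2 . \]
(The sums converge because $\phi$ decays faster than exponentially.) Now $4\sum_{j\ge0}\phi_j\phi_{j+1}=\langle\phi,A\phi\rangle$. As $m_j$ is nondecreasing, $4\sum_{j\ge0}m_j\phi_j\phi_{j+1}\le2\sum_{u\in\Z}m_{|u|}\phi_u^2$. Finally, $\max(k+1-|u|,0)+2m_{|u|}\le R(u)+3$. Hence, by \eqref{eq:bessel},
\[ \delta\,\langle\phi,A\phi\rangle\le\Bigl(1+\frac3k\Bigr)\langle\phi,R\phi\rangle=\Bigl(1+\frac3k\Bigr)\frac\zeta2\,\langle\phi,A\phi\rangle . \]
The last assertion follows from $j'_k=k+0.8086\ldots\,k^{1/3}+O(k^{-1/3})$ \cite[(10.21.40)]{DLMF}.
\end{proof}

\subsection{Products with subdivided expanders}

To obtain the factor $(\log n)^{2/3}$, we choose $X$ so that travel in the $I$ direction is fastest for states that are spread over all of $X$.

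\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take a graph $X_0$ with $M$ vertices from a fixed family of $3$-regular expanders \cite{HLW06}. Thus $\diam X_0\le C\log M$, and the spectral gap of $X_0$ is bounded below by an absolute constant. We assume that $M\ge q$ and that $M$ exceeds a large absolute constant. Obtain $X$ by replacing each edge of $X_0$ with a path of $q$ edges. Let $B$ be the identity minus $\frac16$ times the graph Laplacian of $X$. Then $B$ is symmetric and stochastic, its diagonal entries are at least $1/2$, and its other nonzero entries equal $1/6$. Put $\sigma=\frac12q\log_2M$.

\smallskip
\textit{Step 1: the geometry of $X$.} We have $|X|\asymp qM$ and $\diam X\le C\sigma$. A ball of radius $\sigma$ has at most $Cq\sqrt M\le|X|/4$ vertices. Moreover, if $\bar\phi$ is the mean of a real function $\phi$ on $X$, then
\begin{equation}\label{eq:poincare}
 \Norm{\phi-\bar\phi}^2\le C_1q^2\,\langle\phi,(1-B)\phi\rangle .
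\end{equation}
To see this, let $\mathcal E$ be the sum of the squared increments of $\phi$ over the edges of $X$, and let $\phi_0$ be the mean of $\phi$ over the vertices of $X_0$. The Cauchy--Schwarz inequality along each subdivided edge and the spectral gap of $X_0$ give $\sum_{X_0}(\phi-\phi_0)^2\le Cq\mathcal E$. Comparing each vertex with an endpoint of its subdivided edge gives $\sum_X(\phi-\phi_0)^2\le Cq\sum_{X_0}(\phi-\phi_0)^2+Cq^2\mathcal E$. This proves \eqref{eq:poincare}.

Let $k_0=\lceil2C_1q^2\sigma\rceil$ and $k=bk_0$, where the absolute constant $b\ge1$ is an integer chosen below. Let $D=A\otimes B$ on $\{0,\dots,k\}\times X$. This graph is connected, has $\Delta\le8$, and has weights in $[1,6]$. We have $\log n\asymp\log M$ and $k\asymp q^3\log n$. Since $h\le6$,
\begin{equation}\label{eq:scale}
 \tau^{2/3}k^{1/3}\le C\sigma\le Ck .
\end{equation}

\smallskip
\textit{Step 2: a lower bound between vertices.} We claim that, for all $u_1,u_2\in X$,
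\begin{equation}\label{eq:lower}
 \dD\bigl((t_1,u_1),(t_2,u_2)\bigr)\ge\frac{t_2-t_1}{2}+\frac\sigma8\qquad\text{whenever }t_2-t_1\ge k_0 .
\end{equation}
Define $T$ and $R$ as in Lemma \ref{lem:product}. The Perron--Frobenius theorem gives $\kappa>0$ and $\phi>0$ with $\kappa B\phi=R\phi$. The set $Y=\{v:R(v)\ge T+\sigma\}$ contains at least half of $X$. Hence
\[ \Norm\phi\le\Norm{\phi-\bar\phi}+\sqrt2\Norm{\bar\phi1_Y}\le(1+\sqrt2)\Norm{\phi-\bar\phi}+\sqrt2\Norm{\phi1_Y}, \]
so that $\Norm\phi^2\le8(\Norm{\phi-\bar\phi}^2+\Norm{\phi1_Y}^2)$. Using \eqref{eq:poincare} and $T\ge C_1q^2\sigma$, we find
\[ (\kappa-T)\langle\phi,B\phi\rangle=T\langle\phi,(1-B)\phi\rangle+\langle\phi,(R-T)\phi\rangle\ge\frac\sigma8\Norm\phi^2 . \]
Since $0<\langle\phi,B\phi\rangle\le\Norm\phi^2$, we get $\kappa\ge T+\sigma/8$. Lemma \ref{lem:product} gives \eqref{eq:lower}.

\smallskip
\textit{Step 3: an upper bound between layers.} Let $\mu$ and $\nu$ be the uniform measures on the layers $t=0$ and $t=k$. Because $B$ is doubly stochastic, the sum in Lemma \ref{lem:current} with $\phi=1$ telescopes, and it gives
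\[ \dD(\mu,\nu)\le(k+1)/2 . \]
Each layer has $\ell^D$-diameter at most $8\diam X$. Therefore any $x$ in the first layer and any $y$ in the last layer satisfy
\begin{equation}\label{eq:upper}
 \dD(x,y)\le k/2+C_2\sigma,
\end{equation}
where $C_2$ does not depend on $b$. Choose $b=\lceil8C_2+8\rceil$.

\smallskip
\textit{Step 4: conclusion.} Fix such $x$ and $y$. By \eqref{eq:lower} and \eqref{eq:upper}, $\dD(x,y)\asymp k$. Any path from $x$ to $y$ visits every layer. Cut it into $b$ pieces at its first visits to the layers $k_0,2k_0,\dots,(b-1)k_0$. By \eqref{eq:lower}, the distances between the ends of the pieces add up to at least $k/2+b\sigma/8\ge\dD(x,y)+\sigma$. By \eqref{eq:telescope}, the defect of the path is at least $\sigma/b$. In view of \eqref{eq:scale}, this proves (i).

Since \eqref{eq:lower} and \eqref{eq:upper} hold for every pair of vertices in the two layers, we have $k/2+\sigma/8\le W(\mu,\nu)\le k/2+C_2\sigma$. Thus $W(\mu,\nu)-\dD(\mu,\nu)\ge\sigma/8-1/2\ge\sigma/16$, which proves (ii).
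\end{proof}

\begin{remark}
Theorem \ref{thm:sharp} shows that the logarithm is needed for general graphs. We do not know whether it can be removed from Theorem \ref{thm:lattice}(i), or whether the rate in \eqref{eq:local} is optimal.
\end{remark}

\section*{Declaration of Generative AI Use}

The results, proofs, and text of this paper were produced by Claude, an AI system.

\end{document}
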